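\documentclass[smallcondensed]{svjour3}
\smartqed
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A One-Radius Theorem and Littlewood's Problem for the Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that a bounded continuous function which equals, at every point, its mean over a single heat ball is a solution of the heat equation. This holds in every bounded open subset of $\R^{n+1}$, with no assumption on the boundary or on the radii. It extends to measurable functions and to unbounded sets under mild restrictions on the radii. The corresponding statement for heat spheres is false: in one space variable we construct a smooth bounded function which has the mean value property on one heat circle about each point and does not solve the equation.
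\keywords{Restricted mean value property \and Heat balls \and One circle problem}
\subclass{MSC 35K05 \and MSC 35B05 \and 31B05 \and 60J45}
\end{abstract}

\section{Introduction}
\label{intro}
The question of how many mean values are needed to recognize a harmonic function goes back to Volterra and Kellogg. They showed that one ball, or one sphere, about each point is enough if the function is continuous up to the boundary of a bounded domain; see the survey \cite{NV}. Littlewood \cite{L} asked whether this remains true for functions which are only bounded and continuous in the open domain. For balls, positive answers under restrictions on the radii or on the domain were given by Baxter \cite{B}, Heath \cite{He} and Veech \cite{V}. The problem was settled by Hansen and Nadirashvili, who proved that one ball suffices in every bounded domain \cite{HN1}, and that one circle does not suffice in the disc \cite{HN2}.

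In this paper we answer the same two questions for the heat equation
\begin{equation}
\label{heat}
\partial_t u=\Delta u
\end{equation}
in an open set $E\subset\R^{n+1}$. Its solutions, called temperatures, have mean value properties over heat spheres and heat balls, due to Pini, Fulks \cite{F} and Watson \cite{W1}. The converses known to us require either arbitrarily small radii at each point, see \cite{W2}, or boundary values to which Volterra's maximum principle argument can be applied. Our main result, Theorem \ref{main}, needs neither: a bounded continuous function with the mean value property over one heat ball at each point is a temperature. The set $E$ may be any bounded open set, or more generally any open set which backward space-time Brownian motion leaves almost surely. Our second result, Theorem \ref{circle}, shows that for $n=1$ heat balls cannot be replaced by their boundaries.\\

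The elliptic theory uses the facts that a ball surrounds its center, and that its radius is at most the distance from the center to the boundary. Both fail here. A heat ball lies entirely in the past of its center, and it may be arbitrarily large compared with the distance from the center to $\partial E$. Moreover, the Harnack inequality compares values in one direction of time only.\\

Section 2 contains the definitions and the classical mean value theorem. In section 3 we realize the mean over a heat ball by stopping a Brownian path at an explicit rate. We then show that, before leaving $E$, the path keeps visiting points which have a point of the complement in their past, at a distance comparable to their distance from $\partial E$. Near such a point all admissible radii are small, and the stopping rate of every heat ball in $E$, however large, is bounded below.\\

The one-radius theorem is proved in section 4. We run two chains of averages along the same Brownian path and use the estimates of section 3 to show that they have the same limit. Embedding the averages in Brownian motion is an idea of Heath \cite{He}, and continuing them transfinitely is taken from \cite{HN1}. A Liouville theorem follows, and an example shows that in the whole space some restriction on the radii is necessary.\\

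The counterexample is constructed in section 5. As in \cite{HN2} and \cite{Ha}, it is built from thin shells containing very small discs which Brownian motion is nevertheless likely to hit. In the elliptic case such discs exist because planar capacity is logarithmic; here they come from the different scalings of space and time. We do not decide the problem for heat spheres when $n\geq2$, and we do not treat unbounded functions.

\section{Preliminaries}
\label{sec:2}
Points of $\R^{n+1}$ are written $z=(x,t)$. Let $\Gamma(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$, and $\Gamma=0$ for $t\leq 0$. The heat ball with center $z$ and radius $r$ is the open convex set
\begin{align*}
\Omega(z,r)&=\left\{w:\Gamma(z-w)>(4\pi r^2)^{-n/2}\right\}\\
&=\left\{z-(y,s):0<s<r^2,\ |y|^2<2ns\log(r^2/s)\right\}.
\end{align*}
Its boundary is a heat sphere, or a heat circle if $n=1$. On $\Omega(z,r)$ we consider the measure
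\begin{equation*}
d\mu_{z,r}=(4\pi r^2)^{-n/2}\,\frac{|y|^2}{4s^2}\,dy\,ds ,
\end{equation*}
and on $\partial\Omega(z,r)$ the Fulks measure $\nu_{z,r}$, whose density with respect to surface measure is $|\nabla_y\Gamma|^2/|\nabla_{y,s}\Gamma|$. Both families are generated from $z=0$, $r=1$ by translations and parabolic dilations. We set
\begin{equation*}
\MM_ru(z)=\int u\,d\mu_{z,r},\qquad \SM_ru(z)=\int u\,d\nu_{z,r}.
\end{equation*}
The following facts are classical, see \cite{F}, \cite{W1}, \cite{W2}.

\begin{theorem}
\label{classical}
The measures $\mu_{z,r}$ and $\nu_{z,r}$ have mass one, and
\begin{equation}
\label{polar}
\mu_{z,r}=\frac{n}{r^{n}}\int_0^r\rho^{n-1}\nu_{z,\rho}\,d\rho .
\end{equation}
If $u$ is smooth and $\partial_tu\leq\Delta u$ near $\overline{\Omega(z,r)}$, then $u(z)\leq\SM_ru(z)$. If $u$ is a temperature near $\overline{\Omega(z,r)}$, then $u(z)=\SM_ru(z)=\MM_ru(z)$.
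\end{theorem}

\begin{definition}
A bounded Lebesgue measurable function $u$ on $E$ has the \emph{one-ball property}, with radius function $r:E\to(0,\infty)$, if for every $z\in E$
\begin{equation*}
\Omega(z,r(z))\subset E\quad\text{and}\quad u(z)=\MM_{r(z)}u(z).
\end{equation*}
A continuous function $u$ has the \emph{one-sphere property} if for every $z\in E$ there is $r>0$ with $\overline{\Omega(z,r)}\subset E$ and $u(z)=\SM_ru(z)$.
\end{definition}

Let $B$ be Brownian motion in $\R^n$ with generator $\Delta$ and $B_0=0$. The backward space-time Brownian motion from $z=(x,t)$ is $X_s=(x+B_s,t-s)$. We denote by $\zeta\in(0,\infty]$ its exit time from $E$, and write $\PP_z,\EE_z$ when the starting point has to be indicated.

\begin{definition}
An open set $E$ has \emph{finite lifetime} if $\PP_z(\zeta<\infty)=1$ for every $z\in E$.
\end{definition}
Examples are all bounded open sets, all open subsets of a half-space $\{t>t_0\}$, and all open subsets of a cylinder $D\times\R$ with $D$ bounded.\\

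Besides $B$ we use two Poisson random measures $N,N'$ on $(0,\infty)\times(0,\infty)$ with Lebesgue intensity. The first coordinate is time, and $B,N,N'$ are independent. Let $(\FF_s)$ be the usual augmentation of the filtration they generate. After a stopping time $\tau$, on $\{\tau<\infty\}$, their increments form a copy of $(B,N,N')$ independent of $\FF_\tau$.

\section{Estimates for Brownian motion in heat balls and near the boundary}
\label{sec:3}
This section provides the three estimates on which the one-radius theorem rests. Fix a heat ball $\Omega(z,r)$. For $w=z-(y,s)\in\Omega(z,r)$ put
\begin{equation*}
\gamma(w)=(4\pi r^2)^{n/2}\,\Gamma(y,s)>1,\qquad
\kappa(w)=\frac{|y|^2}{4s^2\,\Psi(\gamma(w))},
\end{equation*}
where $\Psi(\gamma)=\gamma-1-\log\gamma$. Start $X$ at $z$. By the law of the iterated logarithm, for all small $s>0$ we have $\gamma(X_s)\geq s^{-n/4}$ and $\kappa(X_s)\leq s^{-1+n/8}$. Thus $X$ starts out inside the heat ball, and $\kappa(X_s)$ is integrable near $s=0$.

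Let $\sigma$ be the first time $s>0$ at which either $X_s\notin\Omega(z,r)$, or $N$ has a point $(s,v)$ with $v\leq\kappa(X_s)$. In other words, $X$ is stopped at rate $\kappa$. We call $[0,\sigma)$ a \emph{step} with center $z$ and radius $r$. Clearly $0<\sigma\leq r^2$, and the law of $\sigma/r^2$ depends only on $n$.

\begin{lemma}
\label{step}
Almost surely $X_s\in\Omega(z,r)$ for $0<s\leq\sigma$, and $X_\sigma$ has law $\mu_{z,r}$. For every $\varepsilon>0$ there is $C_\varepsilon=C(n,\varepsilon)$ such that, for all Borel functions $0\leq\varphi\leq1$,
\begin{equation}
\label{occupation}
\EE_z\int_0^\sigma\varphi(X_s)\,ds\leq\varepsilon\,\EE_z\sigma+C_\varepsilon r^2\,\EE_z\varphi(X_\sigma).
\end{equation}
\end{lemma}

\begin{proof}
We work in the coordinates $(y,s)$ and put $c=(4\pi r^2)^{-n/2}$. Let $g=c\Psi(\gamma)$ in the heat ball and $g=0$ outside. Then $0\leq g\leq\Gamma$, and $g$ is continuous for $s>0$. Since $\Psi''(\gamma)=\gamma^{-2}$, in the heat ball we have
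\begin{equation}
\label{greeneq}
(\partial_s-\Delta_y)g=-c\,\frac{|y|^2}{4s^2}=-\kappa g .
\end{equation}
Let $p(\cdot,s)\leq\Gamma(\cdot,s)$ be the density of the position at time $s$ on the event $\{\sigma>s\}$. We claim that $p=g$.

Let $0<s_0<s$. By the Markov property, $p(\cdot,s)$ is the image of $p(\cdot,s_0)$ under the transition operator of Brownian motion killed at rate $\kappa$ and on leaving the heat ball. By (\ref{greeneq}) and the Feynman--Kac formula, applied in $\{\gamma>1+1/j\}$ with $j\to\infty$, the same is true of $g$. This operator is a contraction of $L^1$, so
\begin{equation*}
\|(g-p)(\cdot,s)\|_{1}\leq\int(\Gamma-g)(y,s_0)\,dy+\int(\Gamma-p)(y,s_0)\,dy .
\end{equation*}
The last integral is $\PP_z(\sigma\leq s_0)$. The first one equals
\begin{equation*}
\int_{\{\Gamma(\cdot,s_0)\leq c\}}\Gamma(y,s_0)\,dy+c\int_{\{\Gamma(\cdot,s_0)>c\}}(1+\log\gamma)\,dy .
\end{equation*}
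All these terms tend to zero with $s_0$, which proves the claim.

It follows that the place where $X$ is stopped by $N$ has density $\kappa g=c|y|^2/4s^2$. This is $\mu_{z,r}$, which has mass one. Hence $X$ is almost surely stopped before it leaves the heat ball. Finally, for $C>0$,
\begin{equation*}
\EE_z\int_0^\sigma\varphi(X_s)\,ds=\int\varphi g\leq\int_{\{\kappa r^2<1/C\}}g+Cr^2\int\varphi\,\kappa g .
\end{equation*}
The ratio of the first term on the right to $\int g=\EE_z\sigma$ does not depend on $z$ or $r$. It tends to zero as $C\to\infty$, because $\kappa>0$ almost everywhere. This gives (\ref{occupation}).
\qed
\end{proof}

For the rest of the section assume that $E\neq\R^{n+1}$. Let $d(z)$ be the distance from $z$ to $\R^{n+1}\setminus E$ in the metric $\max(|x-x'|,|t-t'|^{1/2})$. Fix first $\eta\in(0,1/4]$ and then $K\geq4/\eta$, both depending only on $n$, such that
\begin{equation}
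\label{etaK}
\PP\Big(\sup_{s\leq2\eta^2}|B_s|\leq\tfrac12,\ \sup_{s\leq2/\eta^2}|B_s|\leq\tfrac K2\Big)\geq\tfrac34 .
\end{equation}
For $z=(x,t)\in E$ and $d=d(z)$ define
\begin{align*}
\Lambda(z)&=\left\{(x+y,t-s):|y|\leq Kd,\ \eta^2d^2\leq s\leq K^2d^2\right\},\\
W&=\left\{z\in E:\Lambda(z)\not\subset E\right\}.
\end{align*}
The set $W$ is relatively closed in $E$. Although $E$ is arbitrary, Brownian motion cannot leave $E$ without passing through $W$.

\begin{lemma}
\label{visit}
For every $z\in E$, almost surely on $\{\zeta<\infty\}$ there is $s<\zeta$ with $X_s\in W$.
\end{lemma}

\begin{proof}
Let $z\in E\setminus W$ and $d=d(z)$. By (\ref{etaK}) and scaling, with probability at least $3/4$ we have $|B_s|\leq d/2$ for $s\leq2\eta^2d^2$, and $|B_s|\leq Kd/2$ for $s\leq s_1=2d^2/\eta^2$. Consider this event. For $s\leq2\eta^2d^2$ we have $d(X_s)\geq d/2>\eta d$. For $2\eta^2d^2\leq s\leq s_1$ the closed metric ball of radius $\eta d$ about $X_s$ lies in $\Lambda(z)\subset E$, so again $d(X_s)>\eta d$. The ball of radius $d/\eta$ about $X_{s_1}$ also lies in $\Lambda(z)$. Hence, with probability at least $3/4$, $d(X_s)$ reaches $d/\eta$ before it reaches $\eta d$.

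Now start from any $z\in E$. Let $\theta_0=0$, and let $\theta_{k+1}$ be the first time after $\theta_k$ at which $d(X_s)/d(X_{\theta_k})\in\{\eta,1/\eta\}$. Write $d(X_{\theta_k})=\eta^{m_k}d(z)$. Since $\frac34\cdot\frac13+\frac14\cdot3=1$, the sequence
\begin{equation*}
3^{m_k}\,\one\{\theta_k<\infty,\ X_{\theta_i}\notin W\text{ for all }i<k\}
\end{equation*}
is a nonnegative supermartingale, and so it is almost surely bounded. On $\{\zeta<\infty\}$ we have $d(X_s)\to0$ as $s\uparrow\zeta$. There all $\theta_k$ are smaller than $\zeta$ and $m_k\to\infty$. Therefore some $X_{\theta_i}$ belongs to $W$.
\qed
\end{proof}

The next estimate is where the time lag in the definition of $\Lambda(z)$ is used. Its constants do not depend on the size of the heat ball.

\begin{lemma}
\label{rate}
Let $z=(x,t)\in W$, $T=\eta^2d(z)^2/4$, and
\begin{equation*}
Q=\left\{(x',t'):|x'-x|\leq6\sqrt T,\ t-2T\leq t'\leq t\right\}.
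\end{equation*}
Then $Q\subset E$, and there are positive constants $C_1,c_1$, depending only on $n$, with the following properties.
\begin{enumerate}
\item[(i)] If $w\in Q$ and $\Omega(w,r)\subset E$, then $r\leq C_1\sqrt T$.
\item[(ii)] Let $\Omega(z_0,r)\subset E$, where $z_0=(x_0,t_0)$ and $t_0\geq t$, and let $\kappa$ be its stopping rate. Then $\kappa(w)\geq c_1/T$ at every $w=(x',t')\in Q\cap\Omega(z_0,r)$ with $t'\leq t-T/2$ and $|x'-x_0|\geq\sqrt T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion holds because $6\sqrt T=3\eta d(z)<d(z)$. Choose $b\in\Lambda(z)\setminus E$. For $w\in Q$ write $w-b=(y',s')$. Then $2T\leq s'\leq CT$ and $|y'|\leq C\sqrt T$, where $C=C(n)$. Hence $\Gamma(w-b)\geq cT^{-n/2}$. If $\Omega(w,r)\subset E$, then $\Gamma(w-b)\leq(4\pi r^2)^{-n/2}$, and (i) follows.

For (ii) write $z_0-w=(y,s)$, so that $s\geq T/2$ and $|y|\geq\sqrt T$. Since $b\notin\Omega(z_0,r)$,
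\begin{equation}
\label{loggamma}
0<\log\gamma(w)\leq\log\frac{\Gamma(z_0-w)}{\Gamma(z_0-b)}
=\frac n2\log\Big(1+\frac{s'}s\Big)+\frac{|y+y'|^2}{4(s+s')}-\frac{|y|^2}{4s}.
\end{equation}
We estimate the right side in two ways. The inequality
\begin{equation*}
\frac{|y+y'|^2}{s+s'}\leq\frac{|y|^2}{s}+\frac{|y'|^2}{s'}
\end{equation*}
shows that it is at most $C$. Consequently $\Psi(\gamma(w))\leq C(\log\gamma(w))^2$. It is also at most
\begin{equation*}
\frac{ns'}{2s}+\frac{2|y||y'|+|y'|^2}{4s}\leq\frac{C\sqrt T\,|y|}{s}.
\end{equation*}
Thus $\Psi(\gamma(w))\leq CT|y|^2/s^2$, which is the assertion.
\qed
\end{proof}

\section{The One-Radius Theorem}
\label{sec:4}
We can now state the main result.

\begin{theorem}
\label{main}
Let $E\subset\R^{n+1}$ be open, $n\geq1$, and let $u$ be a bounded function with the one-ball property in $E$, with radius function $r$. Assume that
\begin{enumerate}
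\item[(a)] $u$ is continuous, or $r$ is bounded away from zero on compact subsets of $E$;
\item[(b)] $E$ has finite lifetime, or $r(x,t)\leq A(1+|x|+|t|^{1/2})$ for some $A\geq1$.
\end{enumerate}
Then $u$ is a temperature in $E$.
\end{theorem}

In particular, if $E$ is bounded and $u$ is continuous, nothing is assumed about $r$. The proof needs a reduction, a construction and one more lemma. We normalize $0\leq u\leq1$. Put $\beta(x,t)=A(1+|x|+|t|^{1/2})$ in the second case of (b), and $\beta=\infty$ otherwise.\\

\emph{Reduction to Borel data.} Extend $u$ by zero. Since the kernel of $\mu_{z,r}$ is integrable, $\MM_\rho u(z)$ is continuous in $(z,\rho)$. Suppose that $u$ is not Borel. Choose a Borel null set off which it is Borel, and on this set replace $u(z)$ by $\MM_{\rho(z)}u(z)$, where $\rho=n^{-1/2}\min(1,d)$. The new function $\tilde u$ is Borel, has the same means as $u$, and satisfies the hypotheses. If $\tilde u$ is a temperature, then $u(z)=\MM_{r(z)}\tilde u(z)=\tilde u(z)$ everywhere. So we may assume that $u$ is Borel.

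The set $I(z)$ of all $\rho\leq\beta(z)$ with $\Omega(z,\rho)\subset E$ and $\MM_\rho u(z)=u(z)$ is closed in $(0,\infty)$ and contains $r(z)$. The supremum of the $\rho$ with $\Omega(z,\rho)\subset E$ is upper semicontinuous in $z$. By continuity in $\rho$, the set of $z$ for which $I(z)$ meets a given compact interval is therefore Borel. Let $j(z)$ be the least positive integer $j$ for which $I(z)$ meets $[1/j,\infty)$, and replace $r(z)$ by the least element of $I(z)\cap[1/j(z),\infty)$. This preserves (a) and (b), so we may assume that $r$ is Borel.\\

\emph{Chains.} Start $X$ at $z\in E$, and let $S_0<\zeta$ be a stopping time. We define stopping times $S_\alpha\leq\zeta$ for all countable ordinals $\alpha$. If $S_\alpha<\zeta$, then $[S_\alpha,S_{\alpha+1})$ is the step with center $X_{S_\alpha}$ and radius $r_\alpha=r(X_{S_\alpha})$; by Lemma \ref{step}, $S_{\alpha+1}<\zeta$. If $S_\alpha=\zeta$, then $S_{\alpha+1}=\zeta$. At a limit ordinal $\lambda$ we put $S_\lambda=\sup_{\alpha<\lambda}S_\alpha$.

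The numbers $\EE e^{-S_\alpha}$ decrease strictly as long as $\PP(S_\alpha<\zeta)>0$. Hence there is a countable ordinal $\alpha_*$ with $S_{\alpha_*}=\zeta$ almost surely, and the steps form a partition of $[S_0,\zeta)$. If $r$ is locally bounded away from zero, then already $S_\omega=\zeta$. Indeed, on $\{S_\omega<\zeta\}$ the radii $r_k$, $k<\omega$, would be bounded below. This is incompatible with $S_\omega<\infty$, because each $(S_{k+1}-S_k)/r_k^2$ has, given $\FF_{S_k}$, one fixed law on $(0,1]$.

Set $M_0=u(X_{S_0})$. Put $M_{\alpha+1}=u(X_{S_{\alpha+1}})$ if $S_\alpha<\zeta$, and $M_{\alpha+1}=M_\alpha$ otherwise. At limit ordinals put $M_\lambda=\lim_{\alpha\uparrow\lambda}M_\alpha$. By transfinite induction, $(M_\alpha)_{\alpha\leq\alpha_*}$ is a martingale for $(\FF_{S_\alpha})$, with values in $[0,1]$, and
\begin{equation}
\label{values}
M_\alpha=u(X_{S_\alpha})\quad\text{on }\{S_\alpha<\zeta\}.
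\end{equation}
At a successor this follows from Lemma \ref{step} and the one-ball property. At a limit ordinal the limit exists by the upcrossing inequality, the index set being countable, and (\ref{values}) follows from (a): either $u$ is continuous, or the event $\{S_\lambda<\zeta\}$ is null.

Put $Y=M_{\alpha_*}$, $\Delta_\alpha=M_{\alpha+1}-M_\alpha$, and $U_s=M_\alpha$ for $S_\alpha\leq s<S_{\alpha+1}$. The first $\alpha$ with $S_\alpha=\zeta$ is a limit ordinal, and martingale increments are orthogonal. Therefore
\begin{equation}
\label{chain}
\lim_{s\uparrow\zeta}U_s=Y,\qquad \EE Y=\EE u(X_{S_0}),\qquad \EE\sum_\alpha\Delta_\alpha^2\leq1 .
\end{equation}

Now fix a stopping time $\tau_0<\zeta$. We use two chains along the same path $X$. The first starts at time $0$ and is stopped by $N$. The second starts at time $\tau_0$ and is stopped by $N'$; its data are marked with a prime. Given a stopping time $\tau$, a positive $\FF_\tau$-measurable $T$ and a constant $C_0$, let $G(\tau,T)$ be the event that
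\begin{itemize}
\item $\zeta>\tau+2T$;
\item each of the two chains has a step beginning in $[\tau,\tau+T]$;
\item every step of either chain beginning in $[\tau,\tau+2T]$ has radius at most $C_0\sqrt T$.
\end{itemize}

\begin{lemma}
\label{mixing}
Let $\tau_j$ be stopping times with $\liminf_j\tau_j\geq\zeta$. Let $T_j>0$ and the events $H_j\subset\{\tau_0\leq\tau_j<\zeta\}$ be $\FF_{\tau_j}$-measurable, $j\geq1$. Suppose that, for some fixed $C_0$ and $p>0$,
\begin{equation*}
\PP\big(G(\tau_j,T_j)\mid\FF_{\tau_j}\big)\geq p\quad\text{on }H_j .
\end{equation*}
Then $\EE\big[\one_{H_j}|Y-Y'|^2\big]\to0$.
\end{lemma}

\begin{proof}
Write $G_j=H_j\cap G(\tau_j,T_j)$ and $J_j=(\tau_j+T_j,\tau_j+2T_j)$. Let $\chi_\alpha$ be the indicator of the event
\begin{equation*}
H_j\cap\left\{\tau_j\leq S_\alpha\leq\tau_j+2T_j,\ S_\alpha<\zeta,\ r_\alpha\leq C_0T_j^{1/2}\right\}.
\end{equation*}
The variable $\chi_\alpha/T_j$ is $\FF_{S_\alpha}$-measurable. The steps with $\chi_\alpha=1$ have total length at most $(2+C_0^2)T_j$, and on $G_j$ they cover $J_j$. We apply (\ref{occupation}) to each of them, conditionally on $\FF_{S_\alpha}$, with $\varphi=|u-M_\alpha|^2$. This gives
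\begin{align*}
\EE\Big[\frac{\one_{G_j}}{T_j}\int_{J_j}|u(X_s)-U_s|^2ds\Big]
&\leq\EE\sum_\alpha\frac{\chi_\alpha}{T_j}\Big(\varepsilon(S_{\alpha+1}-S_\alpha)+C_\varepsilon r_\alpha^2\Delta_\alpha^2\Big)\\
&\leq(2+C_0^2)\varepsilon+C_\varepsilon C_0^2\,\EE\sum_{\tau_j\leq S_\alpha<\zeta}\Delta_\alpha^2 .
\end{align*}
By (\ref{chain}) and dominated convergence, the last expectation tends to zero as $j\to\infty$. Since $\varepsilon$ is arbitrary, so does the left side. The same holds for the second chain, with the same function $u(X_s)$. Hence $Z_s=|U_s-U_s'|^2$ satisfies
\begin{equation}
\label{average}
\EE\Big[\frac{\one_{G_j}}{T_j}\int_{J_j}Z_s\,ds\Big]\to0 .
\end{equation}
Let $Z=|Y-Y'|^2$. By (\ref{chain}), the variables $\one_{H_j}\sup_{\tau_j\leq s<\zeta}|Z_s-Z|$ tend to zero almost surely, and they are bounded. Thus (\ref{average}) implies $\EE[\one_{G_j}Z_{\tau_j}]\to0$. As $Z_{\tau_j}$ is $\FF_{\tau_j}$-measurable,
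\begin{equation*}
p\,\EE[\one_{H_j}Z_{\tau_j}]\leq\EE[\one_{G_j}Z_{\tau_j}]\to0 ,
\end{equation*}
and therefore $\EE[\one_{H_j}Z]\to0$.
\qed
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
We show that $Y=Y'$ almost surely, first on $\{\zeta<\infty\}$. Here we may assume $E\neq\R^{n+1}$. Let $\zeta_j<\zeta$ be the exit times from an exhaustion of $E$ by relatively compact open sets. Let $\tau_j$ be the first time $s\geq\max(\tau_0,\zeta_j)$ with $X_s\in W$, and let $H_j=\{\tau_j<\zeta\}$. By Lemma \ref{visit} and the strong Markov property, $H_j$ contains $\{\zeta<\infty\}$ up to a null set.

We condition on $\FF_{\tau_j}$, work on $H_j$, and drop the index $j$. Let $T$ and $Q$ be given by Lemma \ref{rate} for the point $X_\tau=(x,t)\in W$. Each chain has a step in progress at time $\tau$. Let $x_0,x_0'$ be the space coordinates of the centers of these two steps. With $e$ a unit vector, at least one of the three points $x$, $x\pm5\sqrt T e$ is at distance at least $2\sqrt T$ from both $x_0$ and $x_0'$. Call it $\xi$. Consider the event that
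\begin{itemize}
\item $X_s\in Q$ for $\tau\leq s\leq\tau+2T$;
\item the space coordinate of $X_s$ is within $\sqrt T$ of $\xi$ for $\tau+T/2\leq s\leq\tau+T$;
\item each of $N,N'$ has a point in $(\tau+T/2,\tau+T]\times(0,c_1/T]$.
\end{itemize}
By scaling and independence, its probability is at least some $p=p(n)>0$. On this event $\zeta>\tau+2T$. By Lemma \ref{rate}(ii), each of the two steps in progress ends at the latest at the time of the corresponding Poisson point, and a new step then begins. By Lemma \ref{rate}(i), all steps beginning in $[\tau,\tau+2T]$ have radius at most $C_1\sqrt T$. So $G(\tau,T)$ occurs with $C_0=C_1$. Lemma \ref{mixing} gives $Y=Y'$ on $\{\zeta<\infty\}$.

If $\PP(\zeta=\infty)>0$, we are in the second case of (b). Take $\tau_j=j$ and $T_j=\max_{s\leq j}\beta(X_s)^2$. The steps in progress at time $j$ have radius at most $T_j^{1/2}$, so they end by time $j+T_j$. With conditional probability $p_0=p_0(n)>0$ we have $|B_s-B_j|\leq T_j^{1/2}$ for $j\leq s\leq j+2T_j$, and then $\beta(X_s)\leq4AT_j^{1/2}$ for these $s$. Hence Lemma \ref{mixing} applies with $C_0=4A$, $p=p_0/2$ and
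\begin{equation*}
H_j=\left\{\tau_0\leq j<\zeta,\ \PP(\zeta=\infty\mid\FF_j)\geq1-p_0/2\right\}.
\end{equation*}
By L\'evy's zero-one law, $\one_{H_j}\to1$ on $\{\zeta=\infty\}$. So $Y=Y'$ there too.

By (\ref{chain}) we have proved that
\begin{equation*}
u(z)=\EE_zY=\EE_zY'=\EE_zu(X_{\tau_0})
\end{equation*}
for every $z\in E$ and every stopping time $\tau_0<\zeta$. Take for $\tau_0$ the exit time from an open circular cylinder whose closure lies in $E$. In this cylinder $u$ is the integral of bounded Borel data against caloric measure, and so it is a temperature.
\qed
\medskip

Bounded temperatures in $\R^n\times(-\infty,t_0)$ are constant, so we obtain a Liouville theorem.

\begin{corollary}
\label{liouville}
Let $u$ be bounded and continuous in $\R^n\times(-\infty,t_0)$, $t_0\leq\infty$. If $u$ has the one-ball property with $r(x,t)\leq A(1+|x|+|t|^{1/2})$ for some $A$, then $u$ is constant.
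\end{corollary}

Hypothesis (b) cannot be dropped. In $\R^{n+1}$ let $\ell(t)=\log(3+t^2)$ and
\begin{equation*}
u(x,t)=\big(1-1/\ell(t)\big)\sin\log\ell(t).
\end{equation*}
By dominated convergence, $\MM_ru(z)-\sin\log(4\log r)\to0$ as $r\to\infty$. Thus $r\mapsto\MM_ru(z)$ takes every value in $(-1,1)$, including $u(z)$. So $u$ is smooth and bounded and has the one-ball property, but it is not a temperature.

\section{Littlewood's Problem for Heat Circles}
\label{sec:5}
In this section $n=1$. Discs, neighborhoods and areas in the $(x,t)$-plane are Euclidean. The following lemma is the only place where the dimension is essential.

\begin{lemma}
\label{trap}
Let $F$ be a compact subset of an open set $U\subset\R^2$, and let $\varepsilon>0$. There are finitely many closed discs in $U$, the sum of whose radii is at most $\varepsilon$, and a smooth $V\geq0$ supported in their union, such that
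\begin{equation*}
\EE_w\exp\Big(-\int_0^{\min(\varepsilon,\zeta_U)}V(X_s)\,ds\Big)\leq\varepsilon\quad\text{for all }w\in F,
\end{equation*}
where $\zeta_U$ is the exit time from $U$.
\end{lemma}

\begin{proof}
Choose an open set $U'$ with $F\subset U'\Subset U$. Choose $s_0\leq\varepsilon/2$ so small that, from every point of $F$, the path stays in $U'$ up to time $2s_0$ with probability at least $1-\varepsilon/5$.

For small $h>0$ put $\theta=h^{3/2}$ and $k=\lceil h^{-7/4}\rceil$. Let $L_0$ be the first time at which the space coordinate is in $h\mathbb{Z}$, and let $L_{j+1}$ be the first time after $L_j$ at which it is at a different point of $h\mathbb{Z}$. The differences $L_{j+1}-L_j$ are independent and have a common density with mean $h^2/2$. Also $\EE L_0\leq h^2/2$. Hence $\PP(L_k>s_0)\leq(k+1)h^2/(2s_0)\leq\varepsilon/5$ if $h$ is small.

Let $P_q=\bigcup_{i\in\mathbb{Z}}[i/q,(i+\theta)/q]$. For a probability density $f$, the integral $\int f(s)\one_{P_q}(t-s)\,ds$ tends to $\theta$ as $q\to\infty$, uniformly in $t$. So, for $q$ large, each $X_{L_{j+1}}$ lies in $h\mathbb{Z}\times P_q$ with conditional probability at least $\theta/2$, given the past up to $L_j$. The probability that none of $X_{L_1},\dots,X_{L_k}$ does so is at most $(1-\theta/2)^k$. This is at most $\varepsilon/5$ if $h$ is small.

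The set $h\mathbb{Z}\times P_q$ consists of segments of length $\theta/q$. At most $Cq/h$ of them meet $U'$, where $C$ depends only on $U'$. About the midpoint of each of these take the closed disc of radius $\theta/q$. The discs lie in $U$ if $q$ is large, and the sum of their radii is at most $Ch^{1/2}\leq\varepsilon$ if $h$ is small.

Let $V_0\geq0$ be smooth and positive exactly on the union of the open discs. The continuous functions $w\mapsto\EE_w\exp(-\lambda\int_0^{2s_0}V_0(X_s)\,ds)$ decrease, as $\lambda\to\infty$, to a limit which is at most $3\varepsilon/5$ on $F$. By compactness one of them is less than $4\varepsilon/5$ on all of $F$. Then $V=\lambda V_0$ has the required property.
\qed
\end{proof}

\begin{theorem}
\label{circle}
There is a bounded function $u\in C^\infty(\R\times(0,\infty))$ which has the one-sphere property and is not a temperature.
\end{theorem}

\begin{proof}
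Let $m=\int(-t)\,d\nu_{0,1}\in(0,1)$ and $\delta=m/200$. For a closed disc $D$ we write $z_D=(x_D,t_D)$ for its center and $\varrho_D$ for its radius. We shall construct a family $\mathcal D$ of closed discs in $\{0<t<1\}$, pairwise disjoint open sets $U_i$, compact sets $F_i\subset U_i$, labels $e_i\in\{-1,0,1\}$, and smooth functions $V_i\geq0$. Each $V_i$ will be supported in finitely many discs of $\mathcal D$ lying in $U_i$, and the following will hold.
\begin{enumerate}
\item[(P1)] For every $t_0>0$, only finitely many discs of $\mathcal D$ meet $\{t\geq t_0\}$.
\item[(P2)] Let $D\in\mathcal D$ and $e\in\{-1,0,1\}$. Put $R=\sqrt{\delta t_D}$ if $e=0$, and $R=\sqrt{t_D}/2$ if $e=\pm1$. Then there are $r_e\in[R/2,R]$ and an index $i$ with $e_i=e$ such that
\begin{equation*}
\nu_{z,r_e}(F_i)\geq1-\delta t_D\quad\text{for all }z\in D,
\end{equation*}
and the inequality of Lemma \ref{trap} holds for $F_i,U_i,V_i$ with $\varepsilon=\delta t_D$.
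\end{enumerate}

\emph{Step 1: the construction.} Let $a\in(0,1/20]$ be a small constant, fixed below. We keep a list of discs with nonincreasing radii and with
\begin{equation}
\label{budget}
\sum_D\varrho_D\,t_D^{-6}\leq a .
\end{equation}
At the start the list consists of the disc with center $(0,1/2)$ and radius $2^{-7}a$. We go through the list in order, and for each disc we treat the three values of $e$ in turn. The treatment of the $i$-th pair $(D,e)$ produces $F_i,U_i,V_i$, with $e_i=e$, and appends finitely many discs to the list.

Let $(D,e)$ be the $i$-th pair, and let $R$ be as in (P2). Let $O$ be the union of the open $3\varrho_D$-neighborhoods of $U_1,\dots,U_{i-1}$ and of the rectangle
\begin{equation*}
\left\{|x-x_D|<1,\ |t-t_D|<4at_D^6\right\}.
\end{equation*}
By the definition given below, each earlier $U_j$ lies within $2\varrho_{D'}$ of a heat circle with center $z_{D'}$ and radius at most $\sqrt{t_{D'}}/2$. Here $D'$ is the disc which produced $U_j$, so $\varrho_{D'}\geq\varrho_D$. These heat circles are convex curves of bounded length. Hence the $3\varrho_D$-neighborhood of $U_j$ has area at most $C\varrho_{D'}$. It lies in $\{t\geq t_{D'}/2\}$, so it can meet $\Omega(z_D,R)$ only if $t_{D'}\leq2t_D$. By (\ref{budget}),
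\begin{equation*}
|O\cap\Omega(z_D,R)|\leq Ca\,t_D^6 .
\end{equation*}
The density of $\mu_{0,1}$ belongs to $L^{4/3}$, since $\int_0^1s^{-5/6}|\log s|^{11/6}ds<\infty$. H\"older's inequality and scaling give
\begin{equation*}
\mu_{z_D,R}(O)\leq C\Big(\frac{a\,t_D^6}{R^3}\Big)^{1/4}\leq Ca^{1/4}\delta^{-3/8}\,t_D^{9/8}.
\end{equation*}
We fix $a$ so that the right side is at most $\delta t_D/2$. By (\ref{polar}) there is $r_e\in[R/2,R]$ with $\nu_{z_D,r_e}(O)\leq\delta t_D$.

Let $\Sigma=\partial\Omega(z_D,r_e)\setminus O$. Let $F_i$ be the closed $\varrho_D$-neighborhood of $\Sigma$, and let $U_i$ be its open $2\varrho_D$-neighborhood. Then $U_i$ is disjoint from $U_1,\dots,U_{i-1}$. For $z\in D$ the translate $\Sigma+z-z_D$ lies in $F_i$, so $\nu_{z,r_e}(F_i)\geq1-\delta t_D$. Since $\varrho_D\leq at_D^6$,
\begin{equation}
\label{descent}
U_i\subset\left\{t_D/2<t<t_D-2at_D^6\right\}.
\end{equation}
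Apply Lemma \ref{trap} to $F_i\subset U_i$ with some $\varepsilon\leq\delta t_D$, and call the resulting function $V_i$. We take $\varepsilon$ so small that the new discs are smaller than all earlier ones and contribute at most $2^{-i-1}a$ to (\ref{budget}). We append them to the list in order of nonincreasing radius.

Every disc is eventually treated, so (P2) holds. Each disc produces finitely many new ones. By (\ref{descent}), only finitely many generations can have centers in $\{t\geq t_0/2\}$. This proves (P1).

\emph{Step 2: the function.} By (P1), $V=\sum_iV_i$ is smooth in $\{t>0\}$. Kill $X$ at rate $V$. Pay $e_i(1-t')$ if it is killed at a point $(x',t')\in U_i$, and pay $0$ if it reaches $\{t=0\}$ alive. Let $u(z)$ be the expected payment when $X$ starts at $z$. Then $|u|\leq1$, and by the Feynman--Kac formula
\begin{equation*}
\partial_tu-\partial_x^2u+Vu=(1-t)\sum_ie_iV_i\quad\text{in }\R\times(0,\infty).
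\end{equation*}
So $u$ is smooth. It is a temperature outside the union of the discs, which is relatively closed by (P1). At the points outside this union, every small heat circle has the mean value property.

\emph{Step 3: the points of the discs.} Let $z=(x,t)\in D\in\mathcal D$, and let $r_{-1},r_0,r_1$ be given by (P2). All closed heat balls about $z$ of radius at most $\sqrt{t_D}/2$ lie in $\{t>0\}$.

Put $t_*=t-2\delta t_D>0$. Let $v(w)$ be the probability that $X$, started at $w$, reaches the line $\R\times\{t_*\}$ alive. Above this line $\partial_tv-\partial_x^2v=-Vv\leq0$. The heat circle $\partial\Omega(z,r_0)$ lies at least $\delta t_D$ above the line. By (P2) with $e=0$, we have $v\leq\delta t_D$ on a subset of this circle of measure at least $1-\delta t_D$. Theorem \ref{classical} gives $v(z)\leq\SM_{r_0}v(z)\leq2\delta t_D$. If $X$ is killed before it reaches the line, the payment is at most $1-t_*$ in absolute value. Hence
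\begin{equation}
\label{middle}
|u(z)|\leq1-t+4\delta t_D .
\end{equation}

Next let $e=\pm1$, and let $i$ be the corresponding index in (P2). From $w=(x',t')\in F_i$, with probability at least $1-\delta t_D$ the path is killed before it leaves $U_i$. In that case $e$ times the payment is at least $1-t'$. So $e\,u(w)\geq1-t'-2\delta t_D$ on $F_i$. Since $\int t'\,d\nu_{z,r_e}=t-mr_e^2$ and $r_e^2\geq t_D/16$, we get
\begin{equation}
\label{extreme}
e\,\SM_{r_e}u(z)\geq1-t+mr_e^2-4\delta t_D\geq1-t+8\delta t_D .
\end{equation}
By (\ref{middle}) and (\ref{extreme}),
\begin{equation*}
\SM_{r_{-1}}u(z)<u(z)<\SM_{r_1}u(z).
\end{equation*}
These inequalities show that $u$ is not a temperature. Since $\SM_ru(z)$ is continuous in $r$, they also show that $\SM_ru(z)=u(z)$ for some $r$ between $r_{-1}$ and $r_1$.
\qed
\end{proof}

The half-plane has finite lifetime. Theorems \ref{main} and \ref{circle} therefore give opposite answers for heat balls and heat circles in the same domain and for the same class of functions.

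\end{document}
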